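\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\dL}{\mathrm{dens}(\cL)}
\newcommand{\ud}{\overline{d}_{\cA}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Pure point diffraction and Riemann integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a bounded weight function of compact support or summable decay, and for almost every Euclidean lattice, we prove that the diffraction formula holds along all van Hove sequences if and only if the weight function is Riemann integrable up to a null set. Along a prescribed increasing van Hove sequence, no regularity is needed. We also determine the second countable internal spaces in which the formula forces Riemann integrability, and we compute the pattern entropy of a weak model set for almost every lattice.
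\end{abstract}

\maketitle

\section{Introduction}

Model sets are obtained by projecting those points of a lattice $\cL\subset G\times H$ whose internal coordinate lies in a window. More generally, one may weight the projected points by a function $h$ on the internal space $H$. The diffraction formula says that the resulting Dirac comb is pure point diffractive, with intensities given by $|\check h|^2$. It goes back to Hof \cite{Hof}, Schlottmann \cite{Schl} and Baake--Moody \cite{BM}. Richard and Strungaru \cite[Thm.~5.4]{RS} derived it from the Poisson Summation Formula, for every Riemann integrable $h$ and along every van Hove sequence.

Riemann integrability has been relaxed in two directions. Compact support can be replaced by a decay condition, see \cite{LR} and \cite[Sec.~10]{FRSS}. Irregular windows can be admitted if the van Hove sequence is fixed: the formula holds under an extremal density condition \cite{BHS,KR} and, along tempered sequences, for almost every shift of a relatively compact Borel window \cite{Moo,Str,KRS}.

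Much less is known about necessity. Schlottmann suggested that a window boundary of positive measure destroys unique ergodicity, and Moody asked whether it produces entropy, see the discussion in \cite{HR,FGJO}. Counterexamples to both statements were found by Baake--J\"ager--Lenz \cite{BJL} and, in Euclidean space, by Fuhrmann--Glasner--J\"ager--Oertel \cite{FGJO}. In the positive direction, J\"ager--Lenz--Oertel \cite{JLO} obtained maximal entropy for windows made by randomly filling the gaps of a Cantor set. For a general irregular proper window, an infinite set of independently switchable points exists \cite{FGJO}, but this set may be too sparse to affect diffraction.

In this article we fix an arbitrary weight function and vary the lattice. For $G=\R^d$, $H=\R^m$ and almost every lattice, we first remove all regularity assumptions from the diffraction formula. It holds for every $h\in L^1\cap L^2$ along a subsequence of any given van Hove sequence, and along the whole of an increasing sequence if the comb is translation bounded (Theorem~\ref{thm:ae}). Our main result, Theorem~\ref{thm:main}, turns the theorem of Richard and Strungaru into an equivalence. For $h$ of summable decay, the formula holds along \emph{every} van Hove sequence if and only if $h$ agrees almost everywhere with an almost everywhere continuous function. Otherwise an explicit absolutely continuous component appears along some sequence of balls. The same method shows that the entropy bound of Huck and Richard \cite{HR} is attained for every proper window and almost every lattice (Theorem~\ref{thm:ent}). So the expectations of Schlottmann and Moody are correct for almost every lattice.

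One would like to have this converse for every lattice, or at least for every internal space. We settle both questions. Every scheme with non-discrete second countable $H$ has an exceptional window, so ``almost every'' cannot be dropped. Validity of the formula in all schemes over $H$ forces Riemann integrability, up to null sets, precisely when each subgroup $jH$ is open or discrete (Theorem~\ref{thm:groups}).

The article is organised as follows. Section~\ref{sec:set} contains definitions and an approximation lemma. In Section~\ref{sec:ae} we average over lattices in order to treat measurable weight functions. Section~\ref{sec:ind} shows that, for a random lattice, the weights at the discontinuities of $h$ can be switched independently. Section~\ref{sec:main} applies this to diffraction and entropy.

\section{Weighted model sets and their diffraction}\label{sec:set}

\subsection{Setting}

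We use the conventions of \cite{RS}. Throughout, $G$ and $H$ are locally compact abelian groups, and $G$ is $\sigma$-compact. Haar measures are denoted by $\theta$. A \emph{cut-and-project scheme} $(G,H,\cL)$ is given by a lattice $\cL\subset G\times H$ which projects injectively to $G$ and whose projection $\cL_H$ to $H$ is dense. We write $\ell=(\ell_G,\ell_H)$. A \emph{weight function} is an everywhere defined Borel function $h:H\to\C$. We put
\[
\omega_h=\sum_{\ell\in\cL}h(\ell_H)\,\delta_{\ell_G},
\]
and call this a measure if the sum converges absolutely on compact sets. For functions on $\widehat H$, the same symbol refers to the dual lattice $\cL_0$. We write $\widetilde h(y)=\overline{h(-y)}$, and $\check h$ for the inverse Fourier transform. The Fourier transform $\widehat\gamma$ of a positive definite measure $\gamma$ is characterised by $\gamma(\varphi*\widetilde\varphi)=\widehat\gamma(|\check\varphi|^2)$ for $\varphi\in C_c(G)$.

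A \emph{van Hove sequence} $\cA=(A_n)$ consists of compact sets of positive measure such that $\theta(\partial^KA_n)=o(\theta(A_n))$ for all compact $K\subset G$, where $\partial^KA=((K+A)\cap\overline{A^c})\cup((K+\overline{A^c})\cap A)$. Any sequence of translates $(x_n+A_n)$ is again van Hove. For a measure $\mu$ on $G$ put
\[
\gamma_A(\mu)=\frac{\mu|_A*\widetilde{\mu|_A}}{\theta(A)},\qquad
\|\mu\|_K=\sup_{x\in G}|\mu|(x+K),\qquad
\ud(\mu)=\limsup_{n\to\infty}\frac{|\mu|(A_n)}{\theta(A_n)}.
\]
A vague limit of $\gamma_{A_n}(\mu)$ along some van Hove sequence is an \emph{autocorrelation} of $\mu$. If $\|\mu\|_K<\infty$ for all compact $K$, then $\mu$ is \emph{translation bounded}. In that case $|\mu|(\partial^KA_n)=o(\theta(A_n))$, see \cite[Lemma~9.2]{LR}, so that $\ud(\mu)$ is unchanged when $\mu$ is translated. Integrating $|\mu|(x+K)$ over $A_n-K$ gives $\theta(K)\,\ud(\mu)\le\|\mu\|_K$. For compact symmetric $K$, expanding the convolutions gives
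\begin{equation}\label{eq:lip}
|\gamma_A(\mu)-\gamma_A(\nu)|(K)\le(\|\mu\|_K+\|\nu\|_K)\,\frac{|\mu-\nu|(A)}{\theta(A)}.
\end{equation}

\begin{defi}[Density and diffraction formulas]
A weight function $h\in L^1(H)$ satisfies the \emph{density formula} along $\cA$ if $\omega_h$ is a measure and $\omega_h(A_n)/\theta(A_n)\to\dL\int h$. A weight function $h\in L^1(H)\cap L^2(H)$ satisfies the \emph{diffraction formula} along $\cA$ if $\omega_h$, $\omega_{h*\widetilde h}$ and $\omega_{|\check h|^2}$ are measures and if, vaguely,
\[
\gamma_{A_n}(\omega_h)\to\gamma=\dL\cdot\omega_{h*\widetilde h},\qquad\text{with}\quad\widehat\gamma=\dL^2\cdot\omega_{|\check h|^2}.
\]
\end{defi}

A function is \emph{Riemann integrable} if it is bounded, compactly supported and continuous almost everywhere. Poisson summation enters our arguments only through the following result.

\begin{theorem}[{\cite[Thms.~4.14 and 5.4]{RS}}]\label{thm:RS}
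In any cut-and-project scheme, a Riemann integrable weight function satisfies the density formula and the diffraction formula along every van Hove sequence. \qed
\end{theorem}

\subsection{Weight functions of summable decay}

Let $\cW(H)$ be the set of weight functions $h$ that have a \emph{majorant}
\[
|h|\le w=\sum_{i\in\N}c_i1_{y_i+U},\qquad U\subset H\text{ compact},\quad y_i\in H,\quad c_i\ge0,\quad\sum_ic_i<\infty.
\]
This is a Wiener amalgam space. It contains all bounded weight functions of compact support. As $\cL$ is uniformly discrete, we have $\|\omega_h\|_K\le C\sum_ic_i$, where $C$ depends only on $\cL$, $K$ and $U$.

\begin{lemma}\label{lem:approx}
Let $h$ and the Riemann integrable functions $h_j$ have a common majorant $w$. If $\|h-h_j\|_1\to0$ and $\ud(\omega_{h-h_j})\to0$, then $h$ satisfies the diffraction formula along $\cA$.
\end{lemma}

\begin{proof}
As $w$ is bounded, $h_j\to h$ in $L^2(H)$, so $h_j*\widetilde{h_j}\to h*\widetilde h$ uniformly. These functions are dominated by $w*\widetilde w\in\cW(H)$, whence $\omega_{h_j*\widetilde{h_j}}\to\omega_{h*\widetilde h}$ vaguely. The claim on the autocorrelation now follows from Theorem~\ref{thm:RS} and \eqref{eq:lip}.

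For $\varphi\in C_c(G)$ and Riemann integrable $g$, Theorem~\ref{thm:RS} gives
\begin{equation}\label{eq:pars}
\omega_{g*\widetilde g}(\varphi*\widetilde\varphi)=\dL\sum_{(\chi,\eta)\in\cL_0}|\check\varphi(\chi)\check g(\eta)|^2 .
\end{equation}
For $g=h_i-h_j$ the left hand side tends to $0$ by dominated convergence. Thus $\check\varphi(\chi)\check h_j(\eta)$ is a Cauchy sequence in $\ell^2(\cL_0)$, and its pointwise limit is $\check\varphi(\chi)\check h(\eta)$. Hence \eqref{eq:pars} holds for $g=h$. Since we may arrange $|\check\varphi|\ge1$ on any compact set, $\omega_{|\check h|^2}$ is a measure, and the claim follows.
\end{proof}

The following is a routine extension of Theorem~\ref{thm:RS}, compare \cite[Sec.~10]{FRSS}.

\begin{prop}\label{prop:suff}
In any cut-and-project scheme, an almost everywhere continuous $h\in\cW(H)$ satisfies the diffraction formula along every van Hove sequence.
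\end{prop}

\begin{proof}
Take $h_j=\psi_jh$, where $\psi_j\in C_c(H)$ has values in $[0,1]$ and equals $1$ on $\bigcup_{i\le j}(y_i+U)$. Then $|h-h_j|\le\sum_{i>j}c_i1_{y_i+U}$, and Lemma~\ref{lem:approx} applies.
\end{proof}

\section{Averaging over lattices}\label{sec:ae}

In this section $G=\R^d$ and $H=\R^m$, where $d,m\ge1$, and $N=d+m$. ``Almost every lattice'' means $\cL=M\Z^N$ for Lebesgue almost every $M\in\mathrm{GL}_N(\R)$. Almost every lattice gives a cut-and-project scheme. We denote by $B_n\subset\R^d$ the closed centred ball of radius $n$, and we put $\|h\|_{1,2}=\|h\|_1+\|h\|_2$.

\subsection{A mean value estimate}

We need a crude form of the mean value theorems of Siegel and Rogers, see \cite{Rog}. We give a proof since the case $r=N=2$ is required.

\begin{lemma}\label{lem:mean}
Let $\Omega\subset\mathrm{GL}_N(\R)$ be compact and $r\in\{1,2\}$. There is a constant $C$ such that every Borel function $F\ge0$ on $\R^{N\times r}$ satisfies
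\[
\int_\Omega\ \sum_{X\in\Z^{N\times r},\ \mathrm{rank}X=r}F(MX)\,{\rm d}M\le C\int F(Y)\,{\rm d}Y.
\]
\end{lemma}

\begin{proof}
Put $v(X)=\det(X^TX)^{1/2}$. Write $X=OT$, where $O$ has orthonormal columns and $|\det T|=v(X)$. The image of Lebesgue measure on $\Omega$ under $M\mapsto MO$ has uniformly bounded density. Hence its image under $M\mapsto MX$ has density at most $Cv(X)^{-N}1_{\Omega X}(Y)\le C'v(Y)^{-N}1_{\Omega X}(Y)$. It remains to show, for $Y$ of rank $r$, that $\Omega^{-1}Y$ contains $O(v(Y)^N)$ integer matrices. Neither this number nor $v(Y)$ changes when $Y$ is multiplied on the right by an element of $\mathrm{GL}_r(\Z)$. So we may assume that the columns $Y_i$ form a reduced basis, which gives $\prod_i|Y_i|\le2v(Y)$. The $i$th column of $X$ is a non-zero integer vector of length $O(|Y_i|)$, and there are $O(|Y_i|^N)$ of these.
\end{proof}

In particular, changing $h$ on a null subset of $H\setminus\{0\}$ leaves $\omega_h$ unchanged for almost every lattice.

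\begin{lemma}\label{lem:limit}
Let $h,h_j\in L^1\cap L^2$ satisfy $\sum_j\|h-h_j\|_{1,2}<\infty$. For almost every lattice, $\omega_h$, $\omega_{h*\widetilde h}$ and $\omega_{|\check h|^2}$ are measures, $\omega_{h_j*\widetilde{h_j}}\to\omega_{h*\widetilde h}$ in total variation on compact sets, and $\omega_{h*\widetilde h}$ has Fourier transform $\dL\cdot\omega_{|\check h|^2}$.
\end{lemma}

\begin{proof}
The functions $h$, $h*\widetilde h$ and $|\check h|^2$ are integrable. The differences $h*\widetilde h-h_j*\widetilde{h_j}$ and $|\check h|^2-|\check h_j|^2$ have summable $L^1$-norms and tend to zero at the origin. Apply Lemma~\ref{lem:mean} with $r=1$ to $\cL$ and to $\cL_0=M^{-T}\Z^N$. This gives the first two claims, as well as $\omega_{|\check h_j|^2}\to\omega_{|\check h|^2}$. For the last claim we may take $h_j\in C_c(H)$ and pass to the limit in Theorem~\ref{thm:RS}. Indeed, the Fourier transform is vaguely continuous on positive definite measures, by L\'evy's continuity theorem applied to the finite measures $|\check\varphi|^2\widehat\gamma$.
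\end{proof}

\subsection{Density formula for measurable weight functions}

We use a theorem of Schmidt \cite[Thms.~1 and 2]{Schm}: if $S_1\subset S_2\subset\cdots$ are Borel sets in $\R^N$, $N\ge2$, whose volumes are finite and tend to infinity, then $\sharp(\cL\cap S_n)/\theta(S_n)\to\dL$ for almost every lattice. For regular windows, Schmidt's method has been applied to cut-and-project sets in \cite{RSW}.

\begin{prop}\label{prop:dens}
Let $\cA$ be an increasing van Hove sequence and let $f\in L^1(\R^m)$ be bounded. Then $f$ satisfies the density formula along $\cA$ for almost every lattice.
\end{prop}

\begin{proof}
We may assume $0\le f\le1$ and $\int f>0$. Partition $\R^N$ into unit cubes. Let $\xi:\R^N\to[0,1]$ be constant on each cube, with independent uniformly distributed values, and put
\[
S_n=\{(x,y)\in A_n\times\R^m:\xi(x,y)<f(y)\}.
\]
Let $\mu$ be a positive measure giving mass at most $c$ to each cube. Then $\mu(S_n)$ is a sum of independent variables with values in $[0,c]$. Its mean is $e_n=\int1_{A_n}(x)f(y)\,{\rm d}\mu(x,y)$, and its variance is at most $ce_n$.

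Taking $\mu=\theta$ shows $\theta(S_n)/\theta(A_n)\to\int f$ in probability. So Schmidt's theorem applies to $(S_n)$ almost surely. By Fubini's theorem, for almost every lattice we have $\sharp(\cL\cap S_n)/\theta(A_n)\to\dL\int f$ in probability. Now take $\mu=\delta_\cL$, so that $e_n=\omega_f(A_n)$, which is finite by Lemma~\ref{lem:mean}. With probability at least $3/4$ we have $|\sharp(\cL\cap S_n)-e_n|\le2\sqrt{ce_n}$. As $\theta(A_n)\to\infty$, this forces $e_n/\theta(A_n)\to\dL\int f$.
\end{proof}

\subsection{Diffraction formula for measurable weight functions}

\begin{theorem}[Diffraction without regularity]\label{thm:ae}
Let $h\in L^1(\R^m)\cap L^2(\R^m)$ be a weight function, and let $\cA$ be a van Hove sequence in $\R^d$.
\begin{itemize}
\item[(i)] There is a subsequence of $\cA$ along which $h$ satisfies the diffraction formula for almost every lattice.
\item[(ii)] If $\cA$ is increasing, then $h$ satisfies the diffraction formula along $\cA$ for almost every lattice for which $\omega_h$ is translation bounded. For $h\in\cW(\R^m)$ this means almost every lattice.
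\end{itemize}
\end{theorem}

\begin{remark}
The class $L^1\cap L^2$ cannot be enlarged, as the formula involves $\int|h|^2$ and $\int h$. The results of \cite{Str,KRS} concern bounded windows, every lattice and almost every shift. Here the position of $h$ is prescribed. We do not know whether translation boundedness can be omitted in (ii).
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:ae}]
By Lemma~\ref{lem:limit}, only convergence to $\gamma=\dL\cdot\omega_{h*\widetilde h}$ has to be shown.

(i) Fix a compact $\Omega\subset\mathrm{GL}_N(\R)$ and a centred closed ball $K\subset G$. For compact $A\subset G$ and weight functions $f,g$ vanishing at $0$, put
\[
Q_A(f,g)=\frac1{\theta(A)}\sum_{\ell,\ell'\in\cL}1_A(\ell_G)1_A(\ell'_G)1_K(\ell_G-\ell_G')\,|f(\ell_H)g(\ell_H')|.
\]
We claim that, with $C$ depending only on $\Omega$ and $K$,
\begin{equation}\label{eq:Q}
\int_\Omega Q_A(f,g)^{1/2}\,{\rm d}M\le C\,\|f\|_{1,2}^{1/2}\,\|g\|_{1,2}^{1/2}.
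\end{equation}
By Lemma~\ref{lem:mean}, the part of $Q_A$ with $\ell,\ell'$ linearly independent has integral at most $C\|f\|_1\|g\|_1$, and the part with $\ell=\ell'$ has integral at most $C\|f\|_2\|g\|_2$. In the remaining terms, $\ell$ and $\ell'$ are distinct integer multiples of a lattice vector $p$, and then $p_G\in K$. These terms contribute at most $Z(f)Z(g)/\theta(A)$, where
\[
Z(f)=\sum_{a\in\N}\ \sum_{0\ne p\in\cL}1_K(p_G)1_A(ap_G)|f(ap_H)|.
\]
Since $\theta(K\cap a^{-1}A)\le\theta(K)^{1/2}\theta(A)^{1/2}a^{-d/2}$, Lemma~\ref{lem:mean} gives
\[
\int_\Omega Z(f)\,{\rm d}M\le C\,\theta(A)^{1/2}\|f\|_1\sum_{a\in\N}a^{-m-d/2}.
\]
The series converges, and \eqref{eq:Q} follows from the Cauchy--Schwarz inequality.

Changing $h(0)$ changes $\gamma_{A_n}(\omega_h)$ on $K$ by $O(1/\theta(A_n))$, so assume $h(0)=0$. Choose Riemann integrable $h_j$ with $h_j(0)=0$ and $\|h-h_j\|_{1,2}\le2^{-j}$, and put $\gamma_j=\dL\cdot\omega_{h_j*\widetilde{h_j}}$. Then $|\gamma_{A_n}(\omega_h)-\gamma|(K)$ is at most
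\[
Q_{A_n}(h-h_j,|h|+|h_j|)+|\gamma_{A_n}(\omega_{h_j})-\gamma_j|(K)+|\gamma_j-\gamma|(K).
\]
As $j\to\infty$, the outer terms tend to $0$ in measure on $\Omega$, uniformly in $n$, by \eqref{eq:Q} and Lemma~\ref{lem:limit}. For fixed $j$ and $\cL$, the measures in the middle term are supported in one locally finite set, so this term tends to $0$ as $n\to\infty$ by Theorem~\ref{thm:RS}. Hence $|\gamma_{A_n}(\omega_h)-\gamma|(K)\to0$ in measure on $\Omega$. A diagonal argument over exhausting sequences of $\Omega$ and $K$ yields the subsequence.

(ii) If $h$ is not essentially bounded, Proposition~\ref{prop:dens} applied to the sets $\{|h|>j\}$ shows that $\omega_h$ has unbounded weights for almost every lattice, and there is nothing to prove. So we may assume that $h$ is bounded.

Let $h_j$ be bounded, with $\sum_j\|h-h_j\|_{1,2}<\infty$, and let each $h_j$ satisfy the diffraction formula along $\cA$ for almost every lattice. Proposition~\ref{prop:dens} gives $\ud(\omega_{h-h_j})=\dL\|h-h_j\|_1$. By \eqref{eq:lip} and Lemma~\ref{lem:limit}, $h$ then satisfies the formula for almost every lattice such that $\|\omega_h\|_K+\sup_j\|\omega_{h_j}\|_K<\infty$ for all $K$. If $h$ has compact support, apply this to uniformly bounded continuous $h_j$ with a common compact support. For general $h$, apply it once more, to the restrictions of $h$ to rapidly growing balls.
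\end{proof}

\section{Independence at the discontinuities}\label{sec:ind}

From now on $H$ is second countable, so that all lattices are countable.

\subsection{Essential closures and cluster values}

For a Borel set $E\subset H$, let $E^\bullet$ be the closed set of all points every neighbourhood of which meets $E$ in positive measure. For a bounded weight function $h$, let $S_h(y)$ be the set of $v\in\C$ such that $y\in(h^{-1}(O))^\bullet$ for all open $O\ni v$.

We call $h$ \emph{essentially regular} if it agrees almost everywhere with an almost everywhere continuous function. For bounded $h$ of compact support, the next lemma shows that this means being almost everywhere equal to a Riemann integrable function.

\begin{lemma}\label{lem:cluster}
For bounded $h$, the sets $S_h(y)$ are non-empty and compact. Let $g_0(y)$ and $g_1(y)$ be their lexicographically least and greatest elements. Then $g_0,g_1$ are Borel functions, and they have compact support or lie in $\cW(H)$ if $h$ does. The function $h$ is essentially regular if and only if $g_0=g_1$ almost everywhere. In that case $g_0$ is almost everywhere continuous and almost everywhere equal to $h$.
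\end{lemma}

\begin{proof}
The set $\Sigma=\{(y,v):v\in S_h(y)\}$ is the support of the image of $\theta$ under $y\mapsto(y,h(y))$. So $\Sigma$ is closed, and $h(y)\in S_h(y)$ almost everywhere. As $h$ is bounded, the projection of $\Sigma$ to $H$ is closed. It is also dense, hence equal to $H$. For every $c\in\R$, the function $y\mapsto\sup\{\mathrm{Re}\,v:v\in S_h(y),\ \mathrm{Im}\,v\ge c\}$ is upper semicontinuous. This shows that $g_1$ is Borel, and likewise $g_0$. Each $v\in S_h(y)$ is a limit of values $h(y_n)$ with $y_n\to y$, which gives the claims on supports and, after enlarging $U$, on majorants.

If $S_h(y)$ is a singleton, then $g_0$ is continuous at $y$, because $\Sigma$ is closed. Conversely, if $h=h'$ almost everywhere and $h'$ is continuous at $y$, then $S_h(y)=\{h'(y)\}$.
\end{proof}

\subsection{Intersections of random translates}

All our converse results rest on the following lemma. Its hypothesis involves only pairs of translates.

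\begin{lemma}\label{lem:key}
Let $E_1,\dots,E_r$ be Borel sets with compact closures inside an open set $V\subset H$. Let $\alpha_1,\dots,\alpha_r$ be random elements of $H$ such that, for $i\ne j$, the restriction to $V-V$ of the law of $\alpha_i-\alpha_j$ is absolutely continuous. Then almost surely
\[
\theta\Big(\bigcap_i(E_i-\alpha_i)\Big)=0\quad\Longrightarrow\quad\theta\Big(\bigcap_i(E_i^\bullet-\alpha_i)\Big)=0.
\]
\end{lemma}

\begin{proof}
The hypotheses persist when one set is replaced by its essential closure. It thus suffices to prove the implication with only $E_1$ replaced, and to repeat this for each index. For $y\in V$ put $X(y)=\prod_{i\ge2}1_{E_i}(y+\alpha_i-\alpha_1)$. If $\rho_i$ is the density of $\alpha_i-\alpha_1$ on $V-V$, then
\[
\mathbb E|X(y)-X(y')|\le\sum_{i\ge2}\int_{(E_i-y)\triangle(E_i-y')}\rho_i\,{\rm d}\theta ,
\]
which tends to $0$ as $y'\to y$. Let $Z$ be the event that $\int_{E_1}X\,{\rm d}\theta=0$. Then $p(y)=\mathbb E[1_ZX(y)]$ is continuous on $V$, and $\int_{E_1}p\,{\rm d}\theta=0$. So the open set $\{p>0\}$ meets $E_1$ in a null set, and hence it misses $E_1^\bullet$. By Fubini's theorem, $\int_{E_1^\bullet}X\,{\rm d}\theta=0$ almost surely on $Z$.
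\end{proof}

\begin{defi}[Free family]
A countable family $\cE$ of relatively compact Borel sets in $H$ is \emph{free} in $(G,H,\cL)$ if, for all finite $F\subset\cL$ and all choices of $E_\ell\in\cE$,
\[
\theta\Big(\bigcap_{\ell\in F}(E_\ell^\bullet-\ell_H)\Big)>0\quad\Longrightarrow\quad\cL_H\cap\bigcap_{\ell\in F}(E_\ell-\ell_H)\ne\varnothing.
\]
We call $t\in H$ \emph{typical} if it lies in none of those intersections on the left which are null.
\end{defi}

\begin{remark}\label{rem:free}
Almost every $t$ is typical. If $\cE$ is free, $t$ is typical and $t+\ell_H\in E_\ell^\bullet$ for all $\ell\in F$, then there is $k\in\cL$ such that $k_H+\ell_H\in E_\ell$ for all $\ell\in F$. This is a relative of the embedded full shifts of \cite{JLO} and the free sets of \cite{FGJO}.
\end{remark}

\begin{prop}\label{prop:free}
Every countable family $\cE$ of bounded Borel sets in $\R^m$ is free in $(\R^d,\R^m,\cL)$ for almost every lattice $\cL$.
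\end{prop}

\begin{proof}
Let $M$ have independent standard Gaussian entries. Then $(Mk)_H$ has a density for every non-zero $k\in\Z^N$. By Lemma~\ref{lem:key}, applied countably often, it suffices to show for almost every lattice that each set $B=\bigcap_{\ell\in F}(E_\ell-\ell_H)$ of positive measure meets $\cL_H$.

For $E\in\cE$ and $j\in\N$ choose a finite union of boxes $E^j$ with $\theta(E\triangle E^j)\le1/j$. By Proposition~\ref{prop:dens}, we may assume the density formula along $(B_n)$ for all $1_{E\triangle E^j}$. By Theorem~\ref{thm:RS}, it also holds for the indicator of $B^j=\bigcap_{\ell\in F}(E^j_\ell-\ell_H)$. As $B\triangle B^j\subset\bigcup_{\ell\in F}((E_\ell\triangle E^j_\ell)-\ell_H)$, we obtain
\[
\liminf_{n\to\infty}\frac{\omega_{1_B}(B_n)}{\theta(B_n)}\ge\dL\Big(\theta(B)-\frac{2\,\sharp F}{j}\Big).
\]
This is positive for large $j$.
\end{proof}

\section{Necessity of Riemann integrability}\label{sec:main}

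\subsection{Euclidean cut-and-project schemes}

We can now prove the main result.

\begin{theorem}[Characterisation of pure point diffraction]\label{thm:main}
Let $d,m\ge1$ and $h\in\cW(\R^m)$. For almost every lattice $\cL\subset\R^d\times\R^m$, the following are equivalent.
\begin{itemize}
\item[(i)] $h$ is essentially regular.
\item[(ii)] $h$ satisfies the diffraction formula along every van Hove sequence.
\item[(iii)] $\omega_h$ has only one autocorrelation.
\item[(iv)] Every autocorrelation of $\omega_h$ has a pure point Fourier transform.
\end{itemize}
Moreover, put $g=(g_1+g_0)/2$ and $u=(g_1-g_0)/2$, with $g_0,g_1$ from Lemma~\ref{lem:cluster}. For almost every lattice there are $x_n\in\R^d$ such that $\omega_h$ has, along the balls $x_n+B_n$, an autocorrelation $\gamma$ with
\begin{equation}\label{eq:mixed}
\widehat\gamma=\dL^2\cdot\omega_{|\check g|^2}+\dL\,\|u\|_2^2\cdot\theta_{\widehat G}.
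\end{equation}
\end{theorem}

\begin{remark}
For compactly supported $h$, the implication ``(i) $\Rightarrow$ (ii)'' is essentially Theorem~\ref{thm:RS}. The converse is reminiscent of the theorem of de Bruijn and Post \cite{dBP}, which characterises Riemann integrability by testing against \emph{all} uniformly distributed sequences. Here a single typical lattice suffices. The decay condition $h\in\cW(\R^m)$ is an assumption, and we do not claim that it is necessary for (ii).
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
``(i) $\Rightarrow$ (ii)'' Let $h'$ equal $g_0$, except that $h'(0)=h(0)$. By Lemma~\ref{lem:cluster}, Proposition~\ref{prop:suff} applies to $h'$, and $\omega_h=\omega_{h'}$ for almost every lattice.

Clearly (ii) implies (iii) and (iv). If (i) fails, then $\|u\|_2>0$, and \eqref{eq:mixed} contradicts (iv). It also contradicts (iii), since the diffraction along $(B_n)$ is pure point by Theorem~\ref{thm:ae}. So it remains to prove \eqref{eq:mixed}, which we do in three steps.

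\emph{Step 1: Choice of lattice and shift.} Let $\cE$ consist of the sets $O\cap h^{-1}(O')$, where $O\subset\R^m$ and $O'\subset\C$ are open balls with rational centres and radii. Write $f_t=f(t+\cdot)$. For each $t$ and almost every lattice, Theorem~\ref{thm:ae} and Proposition~\ref{prop:dens} give
\begin{equation}\label{eq:shift}
\gamma_{B_n}(\omega_{g_t})\to\dL\cdot\omega_{g*\widetilde g},\qquad\frac{\omega_{|u_t|^2}(B_n)}{\theta(B_n)}\to\dL\,\|u\|_2^2 .
\end{equation}
These are Borel conditions on $(M,t)$, since the measures are locally bounded uniformly in $n$ and countably many test functions suffice. By Fubini's theorem and Proposition~\ref{prop:free}, for almost every lattice the family $\cE$ is free, Lemma~\ref{lem:limit} applies to $g$, and there is a typical $t$ satisfying \eqref{eq:shift}. Fix such $\cL$ and $t$.

\emph{Step 2: A random comb.} Take independent uniform signs $\varepsilon_\ell$ and put
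\[
v_\ell=g_t(\ell_H)+\varepsilon_\ell u_t(\ell_H)\in S_h(t+\ell_H),\qquad\nu=\sum_{\ell\in\cL}v_\ell\,\delta_{\ell_G}.
\]
The measure $\nu$ is translation bounded, uniformly in the signs. For $f\in C_c(G)$,
\[
\mathbb E\,\gamma_{B_n}(\nu)(f)=\gamma_{B_n}(\omega_{g_t})(f)+f(0)\,\frac{\omega_{|u_t|^2}(B_n)}{\theta(B_n)}.
\]
By \eqref{eq:lip}, changing one sign $\varepsilon_\ell$ changes $\gamma_{B_n}(\nu)(f)$ by at most $C\,1_{B_n}(\ell_G)|u_t(\ell_H)|/\theta(B_n)$. The squares of these bounds sum to $O(n^{-d})$. By the bounded differences inequality \cite{McD}, a deviation $\delta$ from the mean has probability at most $4\exp(-c\delta^2n^d)$, for some $c>0$. The Borel--Cantelli lemma and \eqref{eq:shift} allow us to fix signs such that, vaguely,
\[
\gamma_{B_n}(\nu)\to\gamma:=\dL\,\big(\omega_{g*\widetilde g}+\|u\|_2^2\,\delta_0\big).
\]
This measure satisfies \eqref{eq:mixed}.

\emph{Step 3: Finding $\nu$ inside $\omega_h$.} Choose $w\in\cW(\R^m)$ such that $|h(y')|\le w(y)$ whenever $|y-y'|\le1$. Then $|v_\ell|\le w(t+\ell_H)$. Given $n$, choose a finite set $F\subset\cL$ containing $0$ such that
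\[
\sum_{\ell\notin F,\ \ell_G\in B_n}w(t+\ell_H)\le1.
\]
For $\ell\in F$ choose $E_\ell=O_\ell\cap h^{-1}(O'_\ell)\in\cE$, where $O_\ell\ni t+\ell_H$ has diameter at most $1$ and $O'_\ell\ni v_\ell$ has diameter at most $1/\sharp F$. As $v_\ell\in S_h(t+\ell_H)$, we have $t+\ell_H\in E_\ell^\bullet$. By Remark~\ref{rem:free} there is $k\in\cL$ such that $|k_H-t|\le1$ and $|h(k_H+\ell_H)-v_\ell|\le1/\sharp F$ for all $\ell\in F$. With $x_n=k_G$ we obtain
\[
|\delta_{-x_n}*\omega_h-\nu|(B_n)=\sum_{\ell_G\in B_n}|h(k_H+\ell_H)-v_\ell|\le3.
\]
By \eqref{eq:lip}, the measures $\gamma_{x_n+B_n}(\omega_h)=\gamma_{B_n}(\delta_{-x_n}*\omega_h)$ converge vaguely to $\gamma$.
\end{proof}

\subsection{Exceptional windows}

\begin{prop}\label{prop:exc}
Let $H_0$ be a $\sigma$-compact subgroup of $H$ of Haar measure zero. There is a relatively compact Borel set $W\subset H$ such that $1_W$ is not essentially regular, but satisfies the diffraction formula along every van Hove sequence in every scheme $(G,H,\cL)$ for which $H_0\cap\cL_H$ is not discrete.
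\end{prop}

\begin{remark}
For a given scheme with non-discrete $H$ we may take $H_0=\cL_H$. Thus Theorem~\ref{thm:main} does not extend to all lattices. Uniquely ergodic irregular model sets in particular schemes were constructed in \cite{BJL,FGJO}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:exc}]
Fix an invariant metric on $H$. Write $H_0$ as an increasing union of compact symmetric sets $Z_r\ni0$. As $H_0$ is null, there are a countable dense set $Q\subset H$ whose points lie in distinct cosets of $H_0$, and a compact set $C$ of positive measure that misses $Q+H_0$. Choose distinct $y_r\in Q$ such that $\mathrm{dist}(y_r,C)\to0$ and every point of $C$ is an accumulation point of $(y_r)$. The set $C_r=C\cup\{y_s:s>r\}$ is compact and misses $y_r+Z_r$. Inductively we can therefore choose compact balls $V_r$ about $y_r$, of diameter at most $1/r$ and with null boundary, such that
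\[
(V_r+Z_r)\cap C_r=\varnothing,\qquad V_r\cap(V_s+Z_s)=\varnothing\quad\text{for }s<r.
\]
Put $W=\bigcup_rV_r$ and $T_R=\bigcup_{r>R}V_r$. Then $W$ is relatively compact and $\theta(T_R)\to0$. On $C^\bullet$ we have $S_{1_W}=\{0,1\}$, so $1_W$ is not essentially regular. For $0\ne z\in H_0$, the sets $T_R$ and $T_R+z$ are disjoint as soon as $z\in Z_R$ and $\mathrm{dist}(z,0)>1/R$.

Consider a scheme as in the statement, a van Hove sequence $\cA$ and a compact zero neighbourhood $U\subset H$. For any $J$ there are distinct $z_1,\dots,z_J\in U\cap H_0\cap\cL_H$. For large $R$ the sets $T_R+z_i$ are disjoint subsets of $\overline W+U$, and their combs are translates of each other. Hence $J\cdot\ud(\omega_{1_{T_R}})\le\ud(\omega_{1_{\overline W+U}})<\infty$. So $\ud(\omega_{1_{T_R}})\to0$, and Lemma~\ref{lem:approx} applies with the approximants $1_{W\setminus T_R}$.
\end{proof}

\subsection{General internal spaces}

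For $j\in\N$ we write $jH=\{jy:y\in H\}$.

\begin{theorem}[Internal spaces that force Riemann integrability]\label{thm:groups}
Let the second countable group $H$ be the internal space of at least one cut-and-project scheme. Then the following are equivalent.
\begin{itemize}
\item[(i)] Every bounded, compactly supported weight function that satisfies the diffraction formula in every scheme $(G,H,\cL)$ along every van Hove sequence agrees almost everywhere with a Riemann integrable function.
\item[(ii)] For every $j\in\N$, the subgroup $jH$ is open or discrete.
\end{itemize}
\end{theorem}

\begin{remark}
Condition (ii) holds for finite products of Euclidean spaces, tori, $p$-adic fields and procyclic groups. It holds for $(\Z/2\Z)^\N$, but fails for $(\Z/4\Z)^\N$ and for $\R\times(\Z/2\Z)^\N$.
\end{remark}

For the proof we need a substitute for Gaussian lattices.

\begin{lemma}\label{lem:random}
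Let $H$ be as in Theorem~\ref{thm:groups}, non-discrete and satisfying (ii). Then there are a $\sigma$-compact $G$, a countable group $\Gamma$, an injective homomorphism $a:\Gamma\to G$, a random homomorphism $b:\Gamma\to H$ and a zero neighbourhood $U\subset H$ such that:
\begin{itemize}
\item[(a)] almost surely, $(a,b)$ embeds $\Gamma$ as a lattice in $G\times H$;
\item[(b)] for $k\ne0$, the restriction to $U$ of the law of $b(k)$ is absolutely continuous;
\item[(c)] for finite $F\subset\Gamma$ and Borel sets $E_k\subset H$, the set $\bigcap_{k\in F}(E_k-b(k))$ almost surely is null or meets $b(\Gamma)$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: Reductions.} If $jH$ is open, then multiplication by $j$ is an open map by the open mapping theorem, and it preserves absolute continuity of measures. Suppose that not all $jH$ are open, and let $p$ be minimal with $pH$ discrete. Then $p>1$. If $p$ were composite, multiplication by $p$ would be a composition of open maps, and $H$ would be discrete. So either all $jH$ are open, or $pH$ is discrete for a prime $p$.

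By the structure theorem, $H=\R^m\times H_1$, where $H_1$ has a compact open subgroup $K$. If $pH$ is discrete, the kernel of multiplication by $p$ is open, so $m=0$ and we may assume $pK=0$. Take any scheme $(G',H,\cL')$ and an open subgroup $\R^r\times C$ of $G'\times\R^m$ with $C$ compact. Intersecting $\cL'$ with $\R^r\times C\times H_1$ and projecting along $C$ gives a lattice $\cL_1\subset\R^r\times H_1$. The projection of $\cL_1\cap(\R^r\times K)$ to $\R^r$ has finite kernel, and its image is a lattice, which we may assume to be $\Z^r$.

In Steps 2 and 3 we construct $\Gamma_0,G_0,a_0,b_0$ and $U$ satisfying (a) and (b), without requiring that $a_0$ be injective.

\emph{Step 2: The case where $pH$ is discrete.} Let $\Delta$ be the projection of $\cL_1$ to $H$. The group $\Delta\cap K$ is finitely generated and annihilated by $p$, hence finite. So $\Delta$ is a lattice in $H$. If $q$ is the finite index of $\Delta+K$ in $H$, then $pqH\subset\Delta$. Adjoining coset representatives of $\Delta+K$ to $\Delta$ thus gives a lattice $\Gamma_0\subset H$ with $\Gamma_0+K=H$. Let $G_0$ be trivial, let $b_0$ be the inclusion, and choose $U$ with $U\cap\Gamma_0=\{0\}$.

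\emph{Step 3: The case where all $jH$ are open.} We first remove divisibility from $\cL_1$, by the device behind Pontryagin's indecomposable group of rank two. Choose $\rho=(\rho_p)\in\widehat\Z=\prod_p\Z_p$ such that $\rho_p\notin\Q$ and $\rho_p\equiv\lfloor\sqrt p\rfloor\bmod p$ for all primes $p$. For integers $(n,n')\ne(0,0)$, the element $n'-\rho_pn$ is non-zero for all $p$ and a unit for large $p$. So $n'-\rho n$ has only finitely many divisors in $\N$. Multiplication by $\rho$ on $\Q/\Z$ extends, by divisibility, to an abstract endomorphism $\phi$ of $\R/\Z$. Put
\[
\Gamma_0=\{(x,x',x'',y)\in\R^r\times\R^r\times\Z^m\times H_1:\ (x,y)\in\cL_1,\ x_i'\equiv\phi(x_i)\bmod\Z\text{ for all }i\}.
\]
The fibres over $\cL_1$ are cosets of $\Z^{r+m}$, so this is a lattice in $\R^{2r+m}\times H_1$. Write $v=(x,x',x'')$, and let $\Delta$ be the countable group of all $v$ that occur. If $(v,y)\in\Gamma_0$ and $y\in K$, then $v$ is an integer vector.

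Let $\sigma$ be Haar distributed in the compact group $\mathrm{Hom}(\Delta,K)$. We claim that $\sigma(v)$ has an absolutely continuous law for every non-zero integer vector $v\in\Delta$. If $v/q\in\Delta$, then $q$ divides all $x_i'-\rho x_i$ and all $x_i''$, which leaves finitely many $q\in\N$. Hence $\Delta\cap\Q v=\Z v'$ is cyclic, say $v=jv'$. As $\Delta/\Z v'$ is torsion free, $\Z v'$ is a direct summand of each finitely generated subgroup containing it. Every homomorphism $\Z v'\to K$ thus extends to these subgroups, and by compactness to $\Delta$. So $\sigma(v')$ is Haar distributed on $K$, and $\sigma(v)$ is Haar distributed on the open subgroup $jK$.

Let $T$ be a standard Gaussian $m\times(2r+m)$ matrix, independent of $\sigma$. Put
\[
G_0=\R^{2r},\qquad a_0(v,y)=(x,x'),\qquad b_0(v,y)=(Tv,\ y+\sigma(v)).
\]
Then (a) holds, since $\sigma$ has values in the compact group $K$ and $v\mapsto(x,x',Tv)$ is almost surely invertible. Choose $U\subset\R^m\times K$ so that it contains no point $(0,y)$ with $y\ne0$ and $(0,y)\in\Gamma_0$. Let $(v,y)\ne0$. If $y\notin K$ or $v=0$, then $b_0(v,y)\notin U$. Otherwise $v$ is a non-zero integer vector, and $b_0(v,y)$ has an absolutely continuous law. This proves (b).

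\emph{Step 4: Further generators.} Put $(R,H')=(\Z/p\Z,K)$ in the case of Step 2, and $(R,H')=(\Z,H)$ in the case of Step 3. Let $\beta_1,\beta_2,\dots$ be independent of each other and of $b_0$, with a common law equivalent to Haar measure on $H'$. Embed the countable group $\Gamma_0$ into $(\R/\Z)^\N$ by a homomorphism $\iota$. With the discrete direct sum $R^{(\N)}$, put
\begin{gather*}
\Gamma=\Gamma_0\times R^{(\N)},\qquad G=G_0\times(\R/\Z)^\N\times R^{(\N)},\\
a(k,n)=(a_0(k),\iota(k),n),\qquad b(k,n)=b_0(k)+\sum_in_i\beta_i .
\end{gather*}
The elements with $n=0$ form a lattice in the open subgroup $\{n=0\}$ of $G\times H$, and the image of $\Gamma$ meets every coset of this subgroup. This gives (a). For $n\ne0$, the sum $b(k,n)$ has an independent summand with an absolutely continuous law, which gives (b).

The set $B$ in (c) depends only on $b_0$ and finitely many $\beta_i$. Condition on these and suppose $\theta(B)>0$. As $b_0(\Gamma_0)+H'=H$, there is $k\in\Gamma_0$ such that $B-b_0(k)$ meets $H'$ in positive measure. Almost surely one of the remaining $\beta_i$ falls into this set.
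\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
``(i) $\Rightarrow$ (ii)'' Suppose that $H_0=jH$ is neither open nor discrete. It is $\sigma$-compact, and null by Steinhaus' theorem. In any scheme, $j\cL_H\subset H_0\cap\cL_H$ is dense in $H_0$ and hence not discrete. So the window of Proposition~\ref{prop:exc} violates (i).

``(ii) $\Rightarrow$ (i)'' The claim is trivial for discrete $H$. Otherwise take the data of Lemma~\ref{lem:random}. Let $h$ be bounded and compactly supported, but not essentially regular. By Lemma~\ref{lem:cluster}, $S_h(y)$ has at least two points on a set of positive measure. By countability, there are open discs $O_0,O_1\subset\C$ at a distance $\delta>0$ and a small open set $O\subset H$ such that the sets $E_i=O\cap h^{-1}(O_i)$ satisfy $\theta(D)>0$, where $D=E_0^\bullet\cap E_1^\bullet$. Here small means that $O$ has compact closure in an open set $V$ with $V-V\subset U$.

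By (c), applied to a countable base of $H$, the group $b(\Gamma)$ is almost surely dense. By (b), Lemma~\ref{lem:key} and (c), the family $\{E_0,E_1\}$ is almost surely free. We thus obtain a scheme $(G,H,\cL)$ in which it is free. Choose $0\ne z\in\cL$ with $z_H$ so small that $D'=D\cap(D-z_H)$ satisfies
\[
\theta(D')\ge\tfrac12\theta(D),\qquad\|h(\cdot+z_H)-h\|_2^2<\tfrac14\delta^2\theta(D).
\]
Consider
\[
I(A)=\frac1{\theta(A)}\sum_{\ell_G\in A}|h(\ell_H+z_H)-h(\ell_H)|^2.
\]
Along any van Hove sequence, $I(A)=2\gamma_A(\omega_h)(\{0\})-2\,\mathrm{Re}\,\gamma_A(\omega_h)(\{z_G\})+o(1)$. All $\gamma_A(\omega_h)$ are supported in one locally finite set, so vague convergence implies convergence of the point masses. The diffraction formula would therefore give
\begin{equation}\label{eq:I}
I(A)\to\dL\,\|h(\cdot+z_H)-h\|_2^2<\tfrac14\dL\,\delta^2\theta(D).
\end{equation}

Now fix a van Hove sequence $(A_n)$. The cardinality of
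\[
F'=\{\ell\in\cL:s+\ell_G\in A_n,\ t+\ell_H\in D'\}
\]
has mean $\dL\,\theta(A_n)\theta(D')$ over $(s,t)\in(G\times H)/\cL$. Choose $(s,t)$, with $t$ typical, such that $\sharp F'$ is at least this mean. All $\ell\in F=F'\cup(F'+z)$ satisfy $t+\ell_H\in D$. Averaging over all colourings shows that there is $c:F\to\{0,1\}$ with $c(\ell)\ne c(\ell+z)$ for at least half of all $\ell\in F'$. By Remark~\ref{rem:free}, there is $k\in\cL$ with $k_H+\ell_H\in E_{c(\ell)}$ for all $\ell\in F$. With $x_n=k_G-s$ we get
\[
I(x_n+A_n)\ge\frac{\delta^2\,\sharp F'}{2\,\theta(A_n)}\ge\tfrac14\dL\,\delta^2\theta(D).
\]
By \eqref{eq:I}, the diffraction formula fails along $(x_n+A_n)$.
\end{proof}

\subsection{Pattern entropy of weak model sets}

We return to Euclidean space. For a bounded Borel set $W\subset\R^m$ put $\Lambda=\{\ell_G:\ell\in\cL,\ \ell_H\in W\}$, and let $P_n$ be the number of distinct patterns $(\Lambda-x)\cap B_n$ with $x\in\Lambda$. With the convention $\log0=0$, Huck and Richard \cite[Thm.~4.5]{HR} proved
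\begin{equation}\label{eq:HR}
\limsup_{n\to\infty}\frac{\log P_n}{\theta(B_n)}\le\dL\,\theta(\partial W)\log2 .
\end{equation}
We write $\partial^\bullet W=W^\bullet\cap(W^c)^\bullet$. If $W$ is \emph{proper}, i.e., the closure of its interior, then $\partial^\bullet W=\partial W$.

\begin{theorem}[Entropy formula]\label{thm:ent}
For every bounded Borel set $W\subset\R^m$ and almost every lattice,
\[
\lim_{n\to\infty}\frac{\log P_n}{\theta(B_n)}=\dL\,\theta(\partial^\bullet W)\log2 .
\]
\end{theorem}

\begin{proof}
The set $W'=(W\cap W^\bullet)\cup(\R^m\setminus(W^c)^\bullet)$ differs from $W$ by a null set, and $\partial W'\subset\partial^\bullet W$. After adding or removing the origin, it defines the same set $\Lambda$ for almost every lattice. So the upper bound follows from \eqref{eq:HR}.

For the lower bound assume $\theta(\partial^\bullet W)>0$, and let $O$ be an open ball containing $\overline W$. By Proposition~\ref{prop:free}, Proposition~\ref{prop:dens} and Fubini's theorem, for almost every lattice the family $\{W,O\setminus W\}$ is free and there is a typical $t\in\partial^\bullet W$ such that
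\[
F_n=\{\ell\in\cL:\ell_G\in B_n,\ t+\ell_H\in\partial^\bullet W\}
\]
satisfies $\sharp F_n/\theta(B_n)\to\dL\,\theta(\partial^\bullet W)$. Let $F\subset F_n$ contain $0$. By Remark~\ref{rem:free} there is $k\in\cL$ such that, for $\ell\in F_n$, we have $k_H+\ell_H\in W$ exactly if $\ell\in F$. Then $k_G\in\Lambda$, and the pattern $(\Lambda-k_G)\cap B_n$ determines $F$. Hence $P_n\ge2^{\sharp F_n-1}$.
\end{proof}

\end{document}
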